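\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}

\newcommand{\eps}{\epsilon}
\newcommand{\la}{\lambda}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}

\title{Multipartite Version of the Hajnal--Szemer\'edi Theorem\\ for Many Classes of Any Size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a $k$-partite graph with classes of size $N$ in which every vertex has at least $(1-1/k)N$ neighbors in every class but its own. If $k$ exceeds an absolute constant then, for every $N$, either $G$ has $N$ disjoint copies of $K_k$, or $N$ is an odd multiple of $k$ and $G$ is a graph found by Catlin. With a theorem of Keevash and Mycroft, this proves the corrected form of Fischer's conjecture for all but finitely many pairs $(k,N)$.
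\end{abstract}

\section{Introduction}

How large must the degrees of a graph be before its vertices can be divided into cliques of a given order? Corr\'adi and Hajnal~\cite{CH} found the answer for triangles, and Hajnal and Szemer\'edi found it for all cliques. Their theorem needs no assumption on the number of vertices. We state it for the complementary graph.

\begin{theorem}[Hajnal--Szemer\'edi~\cite{HS}]\label{tHS}
A graph of maximum degree less than $r$ can be partitioned into $r$ independent sets whose sizes differ by at most one.
\end{theorem}

Fischer~\cite{Fi} proposed a multipartite analogue. A construction of Catlin~\cite{Ca}, the graph $\Gamma_k(N/k)$ of Section~\ref{sDEFS}, is a counterexample, and K\"uhn and Osthus conjectured that there is no other.

\begin{conjecture}[Fischer~\cite{Fi}, K\"uhn--Osthus~\cite{KO}]\label{cF}
Let $G$ be a $k$-partite graph with classes of size $N$ in which every vertex has at least $(1-1/k)N$ neighbors in every class but its own. Then $G$ has $N$ disjoint copies of $K_k$, unless $N$ is an odd multiple of $k$ and $G=\Gamma_k(N/k)$.
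\end{conjecture}

Here ``odd multiple'' means that $k$ divides $N$ and $N$ is odd. Magyar and Martin~\cite{MM} proved the conjecture for $k=3$ and large $N$, and asked how the assumption on $N$ could be removed. Martin and Szemer\'edi~\cite{MS} treated $k=4$. After the asymptotic results of~\cite{KM1,LM}, Keevash and Mycroft~\cite{KM2} proved that for each $k$ there is an $N_0(k)$ such that the conjecture holds for $N\ge N_0(k)$.

Less has been published about the case in which $N$ is not large compared with $k$. For $N=k$ the statement is a conjecture of Yuster~\cite{Yu}. Chakraborti and Tran~\cite{CT} found $(1-o(1))N$ disjoint cliques when each vertex misses at most $(1-o(1))N/k$ vertices of each other class. Zhang~\cite{Z1,Z2} recently found all $N$ cliques under such a hypothesis, by proving a conjecture of Loh and Sudakov~\cite{LS}. We obtain the exact statement.

\begin{theorem}\label{tMAIN}
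There is an absolute constant $k_0$ such that Conjecture~\ref{cF} holds for every $k\ge k_0$ and every $N$.
\end{theorem}

The theorem of Keevash and Mycroft, applied to each $k<k_0$, then gives the following.

\begin{corollary}
Conjecture~\ref{cF} holds for all but finitely many pairs $(k,N)$.
\end{corollary}

The non-edges of Catlin's graph form a disjoint union of near-cliques, apart from a few vertices, and our proof divides according to whether $G$ shares this feature. Theorem~\ref{tFUZZY} in Section~\ref{sFUZZY} deals with the graphs that do not. Theorem~\ref{tEXT} in Section~\ref{sEXT} deals with those that do. We assume that $k$ divides $N$ until Section~\ref{sDIV}.

Several ideas are borrowed. The division into dense and sparse vertices, and the gain from repeated colors in a sparse neighborhood, come from the work of Molloy and Reed~\cite{MR}. Our short recoloring chains descend from Sauer and Spencer~\cite{SS}, and the absorbing method is due to R\"odl, Ruci\'nski and Szemer\'edi~\cite{RRS}. The calibration of probabilities in Section~\ref{sALMOST} resembles online contention resolution~\cite{EFGT}. Section~\ref{sCOMP} combines the switching of $2\times2$ subsquares in a Latin square, as in~\cite{ACO}, with the use of a template and signed decompositions, as in Keevash~\cite{Ke}.

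\subsection{The Local Lemma}

Asymptotic notation refers to $k\to\infty$, uniformly in $N\ge k$. An event is {\bf very likely} if its probability is $1-N^{-\omega(1)}$. We use freely the inequalities of Chernoff--Hoeffding, Azuma and Efron--Stein, and the bounded differences inequality for random permutations.

Consider finitely many independent random choices. Each is either a variable with finitely many values or a uniformly random bijection. An {\bf atom} is an event of one of two kinds. The event that a variable $X$ takes a given value is an atom; its {\bf site} is $X$, and $p$ denotes its probability. The event that a bijection between two $r$-sets maps $u$ to $c$ is an atom; its sites are the points $u$ and $c$ of that bijection, and we put $p=e/r$. A {\bf counter} is a set $T$ of atoms with an integer {\bf cap} $t\ge30\sum_{a\in T}p(a)$.

\begin{lemma}[Selection Lemma]\label{lSEL}
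Let some counters be given, and let some sets of atoms be forbidden. Suppose that at each site the sum of $\prod_{a\in B}4p(a)$ over the forbidden sets $B$ using that site is at most $1/4$. Suppose also that for each atom the sum of $2^{-t}$ over the counters containing it is at most $1/50$. Then there is an outcome in which no forbidden set occurs and no counter exceeds its cap.
\end{lemma}

\begin{proof}
Forbid also the $(t+1)$-subsets of each counter. This adds at most $4e/50<1/4$ to the sum at a site, because $(4t/30)^t/t!\le2^{-t}$. Put $x_B=\prod_{a\in B}4p(a)$. The product of $1-x_{B'}$ over the sets $B'$ sharing a site with $B$ is at least $4^{-|B|}$, and $\Pr(B)\le4^{-|B|}x_B$. So the lopsided Local Lemma for random injections~\cite{ES,LSz} applies.
\end{proof}

\subsection{Further Definitions}\label{sDEFS}

We call the classes $V_1,\dots,V_k$ {\bf rows} and write $N=kD$. Let $F$ be the graph of non-edges of $G$ between different rows. {\em From now on, edges and neighbors are those of $F$ unless we say otherwise}, and $F(v)$ is the neighborhood of $v$. Each vertex has at most $D$ neighbors in each row, and so has degree less than $N$. We seek a {\bf cover}: a proper coloring of $F$ with $N$ colors in which each row receives each color once.

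In $\Gamma_k(D)$, each row is divided into $k$ groups of size $D$. Two vertices in different rows are joined in $F$ if both lie in group $j$ for some $j\le k-2$, or if one lies in group $k-1$ and the other in group $k$.

A vertex $v$ is {\bf $\zeta$-loose} if $F(v)$ spans at most $(1-\zeta)N^2/2$ edges. An {\bf $\eps$-core} is a nonempty set $Q$ of at most $N$ vertices, each of which has at least $(1-\eps)N$ neighbors in $Q$. Throughout, $\la>0$ is a small constant, $k$ is large in terms of $\la$, and
\[ \eps=\la^{200},\qquad L=\la^{-2}. \]
Take a maximal family of disjoint $\eps$-cores, and let $m$ be their number. The {\bf column} $K$ of a core $Q$ in the family is the set of vertices with at least $(1-\la)N$ neighbors in $Q$. Vertices in columns are {\bf dense} and the others are {\bf sparse}. An {\bf outside neighbor} of $v$ is a neighbor that does not share a column with $v$. A {\bf cell} is a set $K\cap V_i$, and its {\bf excess} is $\max\{|K\cap V_i|-D,0\}$.

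\subsection{Two Useful Propositions}

\begin{proposition}\label{pCOL}
The columns are disjoint, and the following hold for each column $K$ with core $Q$.
\begin{itemize}
\item[(a)] $Q\subseteq K$, $|Q|\ge(1-\eps)N$, $|K\setminus Q|\le2\eps N$, and at most $2\eps N^2$ edges leave $K$.
\item[(b)] A vertex of $K$ has at most $\la N$ outside neighbors and at most $2\la N$ non-neighbors in $K$. For a vertex of $Q$ the bounds are $\eps N$ and $3\eps N$. A vertex not in $K$ has at least $(\la-\eps)N$ non-neighbors in $Q$.
\item[(c)] Each cell has at most $(1+2\la)D$ vertices, and the excesses in $K$ sum to at most $4\eps N$.
\item[(d)] A set of at most $(1+\eps^3)N$ vertices that spans at least $(1-2\eps^3)N^2/2$ edges contains an $\eps$-core. Every sparse vertex is $\eps^3$-loose, and no dense vertex is $3\la$-loose.
\item[(e)] A vertex with at least $\la^6N/2$ dense outside neighbors is $\la^{14}$-loose.
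\end{itemize}
\end{proposition}

\begin{proof}
Degrees are less than $N$, so the columns are disjoint and at most $\eps N^2$ edges leave $Q$. This gives (a) and (b). At most $ND$ edges join $Q$ to $V_i$. Hence $|K\cap V_i|\le D/(1-\la)$ and $|Q\cap V_i|\le D/(1-\eps)$, which gives (c).

In a set as in (d), at most $9\eps^2N$ vertices have fewer than $(1-\eps/3)N$ neighbors in the set. Deleting them, and at most $\eps^3N$ others, leaves a core. So if $v$ is not $\eps^3$-loose, then $F(v)$ contains a core. By maximality this core meets some $Q$, and then the two share at least $(1-2\eps)N$ vertices. Thus $v$ is dense. The neighbors of a dense vertex in its core span at least $(1-\la)(1-\la-\eps)N^2/2$ edges, which finishes (d).

Suppose that $v$ is as in (e) but is not $\la^{14}$-loose. All but $\la^7N$ vertices of $F(v)$ have at least $(1-\la^7)N$ neighbors in $F(v)$. One such vertex lies in a column $K$ not containing $v$, so $|F(v)\cap Q|\ge N/2$. Then one such vertex lies in $Q$, so $|F(v)\cap Q|\ge(1-\la^7-\eps)N$. This puts $v$ in $K$, a contradiction.
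\end{proof}

A column with more than $N$ vertices must repeat colors. A {\bf couple} consists of two nonadjacent vertices in the same column and in different rows. One is its {\bf home} and the other is the {\bf partner}. Both will receive the same color.

\begin{proposition}\label{pCOUPLE}
Let $E$ be the sum of all excesses, and let $R$ be a set of at most $k/100$ rows. There are disjoint couples such that the number of homes in each cell equals its excess, no partner lies in a row of $R$, and each row has at most $200E/(\sqrt\la\,k)+1$ partners. Moreover, each row and each neighborhood contains at most $2\sqrt\la N$ coupled vertices.
\end{proposition}

\begin{proof}
Let $r=\lceil\la^{-1/2}\rceil$. We first find $r$ times as many couples as required. Treat the cells of each column in order of increasing excess, and let the current cell have excess $e_i\ge1$. Call an unused vertex in another cell of the column eligible unless its row is in $R$, or its row already has at least $100rE/k$ partners, or its cell is untreated and has at least $100r$ partners for each unit of its excess.

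Each of these conditions rules out at most $k/100$ cells; for the last one, note that the column has at most $kre_i$ partners so far. So at least $N/2$ vertices are eligible, and each has at least $e_i$ non-neighbors in the current cell. At most $101re_i$ vertices of that cell are used, and they account for at most $202r\la e_iN<e_iN/2$ of these non-edges. Hence another couple can be formed.

Finally, keep a random $1/r$ fraction of the couples with home in each cell. The last assertion is then very likely.
\end{proof}

An {\bf item} is a couple or an uncoupled vertex. After Proposition~\ref{pCOUPLE}, the column $K$ has $\sum_i\min\{|K\cap V_i|,D\}\le N$ items.

\subsection{Thin Sets}\label{sTHIN}

A color cannot be used in a column if every vertex there has a neighbor of that color. The following definitions prevent this. The {\bf weight} of an item on a column $K$ that does not contain it is $1/N$ times the number of edges between them. The weights on $K$ sum to at most $2\eps N$. An item is {\bf heavy} for $K$ if its weight exceeds $\la^6$. So at most $2\la^{194}N$ items are heavy for a given column, and an item is heavy for at most $\la^{-6}$ columns.

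For $\omega=\la^62^{-j}$ with $j\ge0$, the items whose weight on $K$ lies in $(\omega/2,\omega]$ form a {\bf bucket} $B$, with cap
\[ t_B=\left\lceil L|B|/N+\omega^{-2/3}\right\rceil . \]
A set of items is {\bf thin} if it has at most $t_B$ members in each bucket $B$. Summing $t_B\omega$ over $\omega$ shows that
\begin{equation}\label{eLIGHT}
\mbox{the members of a thin set that are not heavy for $K$ have total weight at most $11\la^2$ on $K$.}
\end{equation}
All caps are at least $\la^{-4}$, and an item $x$ lies in at most $t^2$ buckets of cap at most $t$. Therefore
\begin{equation}\label{eSUM}
\sum_{B\ni x}2^{-t_B}\le2^{-L},
\end{equation}
which is smaller than any fixed power of $\la$.

\subsection{Halving}\label{sHALF}

Twice we will reduce to the case $N\le k^{10}$. If $N>k^{10}$, we send each item to one of two halves by a fair coin. The halves are to be colored separately, with $k\lfloor D/2\rfloor$ and $k\lceil D/2\rceil$ colors. Very likely, each of $N^{O(1)}$ given sets of size $O(N)$ is halved up to an error $\sqrt N\log N$. Similarly, the number of edges in a neighborhood, or leaving a column, is quartered up to an error $N^{3/2}\log N$.

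The conditions that must hold exactly will be restored by moving $O(k\sqrt N\log N)\le N^{-1/5}D$ vertices between the halves. We repeat this until $N\le k^{10}$, and the relative errors sum to $o(1)$. So each bound of the form $\alpha D$, $\alpha N$ or $\alpha N^2$ on these quantities persists with $\alpha\pm o(1)$ in place of $\alpha$. All later estimates have room for this change.

\section{The Fuzzy Multipartite Theorem}\label{sFUZZY}

\subsection{Statement of the Theorem}

\begin{theorem}\label{tFUZZY}
For each $\delta>0$ the following holds when $k$ is large enough. If every row contains at least $\delta N$ vertices that are $\delta$-loose, then there is a cover.
\end{theorem}

\subsection{Proof of the Theorem}

Choose $\la$ small in terms of $\delta$, and put $\eta=\eps^{10}$. In this section the constants implied by $O$ and $\Omega$ depend only on $\delta$, while those implied by $O_\la$ may depend on $\la$.

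Form the columns, and form couples by Proposition~\ref{pCOUPLE} with $R=\emptyset$. Choose $\lceil\delta N\rceil$ vertices in each row that are $\delta$-loose, and call them {\bf absorbers}. They are sparse by Proposition~\ref{pCOL}(d). Call a sparse vertex {\bf strong} if it is $\la^{14}$-loose, and {\bf weak} otherwise.

We may assume that $N\le k^{10}$. Indeed, in each halving we first move dense items so that no column has more items in a half than that half has colors. We then move absorbers to give the rows their correct sizes.

Given a partial coloring, say that $v$ is {\bf congested} for a color $c$ if more than $\la^2N$ of its outside neighbors lie in columns from which $c$ is missing. An item {\bf accepts} $c$ if
\begin{itemize}
\item none of its vertices is congested for $c$ or has an outside neighbor of color $c$, and
\item in case the item is dense, each row that it meets has an absorber of color $c$.
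\end{itemize}
The colored absorbers of a row form a {\bf row block}, and the colored core vertices of a column form a {\bf column block}. The block of a sparse vertex is that of its row, and the block of a dense item is that of its column. Put $\phi(z)=1$ for dense items and absorbers, $\phi(z)=\la^{28}$ for the other strong vertices, and $\phi(z)=\eps^6$ for weak vertices.

\begin{lemma}[Almost-covering Lemma]\label{lALMOST}
There is a proper partial coloring with the following properties.
\begin{itemize}
\item[(A1)] No color is repeated in a row or in a column, and the couples are uncolored.
\item[(A2)] Each row and each neighborhood has $O(\sqrt\la)N$ uncolored vertices, of which $O(\la^{100})N$ are strong and $O(\eta)N$ are weak. Each column has $O(\la^{100})N$ uncolored vertices.
\item[(A3)] Each color is missing from $O(\la^{100})k$ rows and columns.
\item[(A4)] Each item $z$ accepts the colors of $\Omega(\phi(z)N)$ vertices of its block.
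\item[(A5)] Each color is accepted by $\Omega(N)$ vertices of each row block. A color missing from a column is accepted by $\Omega(\la N)$ vertices of its block.
\item[(A6)] Let $X$ and $Y$ be subsets of a block with $|X|\ge\la^2N$. Let $|Y|\ge\eta N$ for a row block, and $|Y|\ge\la N/2$ for a column block. Then there are $\Omega(|X||Y|)$ pairs of distinct vertices $x\in X$, $x'\in Y$ such that $x'$ accepts the color of $x$.
\end{itemize}
\end{lemma}

Fix such a coloring. Acceptance, and ``the color of'' a vertex, will always refer to it.

Let $z$ be an item and $c$ a color; if $z$ is dense, let $c$ be missing from its column. Let $X$ consist of the vertices of the block of $z$ that accept $c$, and let $Y$ consist of those whose colors $z$ accepts. A {\bf chain} for $(z,c)$ chooses a uniformly random pair $(x,x')$ as in (A6). It gives $c$ to $x$, the color of $x$ to $x'$, and the color of $x'$ to $z$. A given $x$, a given $x'$, and a given pair have probabilities $O(1/|X|)$, $O(1/|Y|)$ and $O(1/(|X||Y|))$, respectively.

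Match the uncolored vertices of each row with the colors missing from it. Match the uncolored items of each column with distinct colors missing from it; this is possible because it has at most $N$ items. We now define an independent random {\bf repair} for each uncolored item $z$.

If $z$ is sparse, its repair is a chain for $z$ and its matched color. If $z$ is dense, we first take a chain for $z$ and the color matched to it in its column. Each of the three or four vertices recolored by this chain displaces an absorber $s$ in its own row. It also leaves a color $c$ unused in that row, namely its old color or its matched color. The repair includes a chain for each such pair $(s,c)$.

Suppose that no vertex is touched twice, whether in one repair or in two, and that no two outside neighbors receive the same new color. Then the repairs together give a cover. Each row receives every color once, each column repeats colors only on couples, and acceptance excludes a conflict with an unchanged vertex. It remains to arrange these two conditions.

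\medskip\noindent{\bf Vertices.} Each column has $O(\la^{100})N$ column chains, and each color is matched to $O(\la^{100})k$ of them. So a colored core vertex is moved $O(\la^{99})$ times in expectation. The expected numbers of times that a given absorber is displaced by an $x$, by an $x'$ and by a $z$ are at most
\[ O(\la^{100})k\cdot O\!\left(\frac{D}{\la N}\right),\qquad
m\cdot O(\la^{100})N\cdot O\!\left(\frac{D}{\la N^2}\right),\qquad
O(\sqrt\la)N\cdot O\!\left(\frac1N\right). \]
All three are $O(\sqrt\la)$. With (A2), it follows that the expected sum of $1/\phi(s)$ over the row chains $(s,c)$ in a given row is $O(\sqrt\la)N$. So every colored vertex is touched $O(\sqrt\la)$ times in expectation.

\medskip\noindent{\bf Colors.} The same estimates bound the expected number of times that a vertex $u$ is given a color $c$. It is $O(1/N)$ times
\[ \sqrt\la+\frac{{\bf 1}[u\mbox{ is uncolored}]}{\phi(u)}
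+{\bf 1}[c\mbox{ is missing from the row of }u]
+\frac{{\bf 1}[c\mbox{ is missing from the column of }u]}{\la}, \]
where $\phi=1$ on coupled vertices and the last term is zero for sparse $u$. Let $v$ be a vertex that is not congested for $c$, and sum over its outside neighbors $u$. By (A2) and (A3) the total is $O(\sqrt\la)$.

Thus any fixed outcome of one repair conflicts with $O(\sqrt\la)$ other repairs in expectation. A conflict within one repair has probability $o(1)$. To see this, note that its dense vertices lie in distinct rows with probability $1-O_\la(1/k)$, and expose its row chains in turn. Each recoloring in a row chain has either its vertex or its color chosen with point probabilities $O_\la(1/N)$, and any earlier vertex has $O(N/k)$ neighbors in that row.

The Selection Lemma, with one variable for each repair, now gives repairs with no conflicts. \qed

\subsection{A Coupling Proposition}

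The next proposition turns one random color class into $N$ disjoint ones. Its inequality is of the Brascamp--Lieb type studied in~\cite{CLL}.

\begin{proposition}\label{pCOUPLING}
Let $I$ be a random subset of a finite ordered set. Let $p_v(I)$ be the conditional probability that $v\in I$, given the part of $I$ before $v$. There are copies $I_1,\dots,I_N$ of $I$ on one probability space such that $v$ lies in two of them only if $\sum_cp_v(I_c)>1$, and such that every positive function $g$ satisfies
\begin{equation}\label{eBL}
\E\prod_cg(I_c)\le\left(\E g(I)^2\right)^{N/2}.
\end{equation}
Consequently, if $0\le f\le1$, then $\Pr\left(\left|\sum_cf(I_c)-N\E f(I)\right|>\alpha N\right)\le2e^{-\alpha^2N}$.
\end{proposition}

\begin{proof}
Reveal the elements in order. At $v$, put $p_c=p_v(I_c)$. If $\sum p_c\le1$, give $v$ to at most one set, namely to $I_c$ with probability $p_c$. Otherwise decide independently for each $c$. Each $I_c$ has the correct law.

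For~\eqref{eBL} it suffices to show that $\prod_cM_c^{1/2}$ is a supermartingale, where $M_c$ is the conditional expectation of $g(I)^2$ given that $I$ agrees with the revealed part of $I_c$. For an independent step this is Jensen's inequality. For the other kind of step it says, after normalization, that
\[ \Bigl(1+\sum_cp_c(b_c-1)\Bigr)^2\le\prod_c\left(1+p_c(b_c^2-1)\right)\qquad\mbox{for all }b_c>0. \]
This is clear for one index. Two indices can be merged by putting $p=p_1+p_2$ and $b=(p_1b_1+p_2b_2)/p$. The left side is unchanged, and the product of the two factors on the right decreases by
\[ p_1p_2\left((b_1^2-1)(b_2^2-1)+(b_1-b_2)^2/p\right)\ge p_1p_2(b_1b_2-1)^2\ge0 . \]
This proves~\eqref{eBL} by induction. The last assertion follows by taking $g=e^{tf}$ and using Hoeffding's lemma.
\end{proof}

\subsection{Proof of the Almost-covering Lemma (Lemma~\ref{lALMOST})}\label{sALMOST}

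In this proof, weights and buckets are formed from single vertices. Two vertices are {\bf rivals} if they are heavy for the same column. A vertex has $O(\la^{188})N$ rivals, and $O_\la(D)$ in each row. A vertex is {\bf clear} of a set if it has no neighbor there.

\medskip\noindent{\bf Ordering the rows.} Order the rows at random. For $v$ in the $i$th row put
\[ \bar q(v)=\frac{1}{N\left(1-(1-\eta/2)i/k\right)}\le\frac2{\eta N}. \]
If a set $Y$ has at most $y$ vertices in each row, then very likely $\bar q(Y)\le O(\log(1/\eta))|Y|/N+k^{0.6}y/N$. For a bucket of scale $\omega$ we have $y/N\le\min\{1,5/(k\omega)\}\le(5/(k\omega))^{2/3}$. So we can fix an order with these properties:
\begin{itemize}
\item[(i)] $\bar q(B)\le t_B/6$ for every bucket $B$.
\item[(ii)] If $Y$ is the set of non-neighbors of a dense vertex in its column, then $\bar q(Y)\le O(\log(1/\eta))|Y|/N+o(1)$.
\item[(iii)] The first $k/10$ rows contain a hundredth of the non-edges of each neighborhood, up to an error $o(N^2)$.
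\end{itemize}

\noindent{\bf One color class.} We build an independent set $I$ by picking at most one vertex from each row in turn. A vertex $v\in V_i$ is alive if it is clear of the earlier picks. Let $\rho_v$ be the unconditional probability of this event, and put $q_v=(1-\eta)/(N\rho_v)$. Let $Z_i$ be the sum of $q_v$ over the living vertices of $V_i$. A living $v$ is picked with probability $q_v\min\{1,(1-\eta/2)/Z_i\}$.

By induction on $i$ we have $\Pr(v\in I)\le(1-\eta)/N$, and a union bound over the earlier neighbors of $v$ gives $q_v\le\bar q(v)$. Also $\E Z_i=1-\eta$.

\medskip\noindent{\bf Changing one pick.} Take two runs that agree before row $i$, and couple each step after row $i$ optimally. Let $e(v)$ be the probability that $v$ is picked in exactly one run. Let $s(v)$ be the sum of $e(u)$ over the earlier neighbors $u$ of $v$. For $v\in V_j$ with $j>i$, the picking rule gives
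\begin{equation}\label{eINF}
e(v)\le O_\la(1/N)\Bigl(s(v)+\frac1N\sum_{v'\in V_j}s(v')\Bigr).
\end{equation}
Summing over $V_j$ gives $e(V_j)\le O_\la(1/k)\sum_{l<j}e(V_l)$. So the two runs differ in $O_\la(1)$ vertices in expectation. By Azuma's inequality, if $|f(I)-f(I')|\le|I\triangle I'|$ for all $I,I'$, then
\begin{equation}\label{eCONC}
\Pr\left(|f(I)-\E f(I)|>k^{2/3}\right)\le\exp(-k^{1/4}).
\end{equation}
One pick changes $Z_i$ by $O_\la(1/k)$. So very likely $Z_i\le1-\eta/2$, and $\Pr(v\in I)=(1-\eta-o(1))/N$.

Suppose next that the two picks in row $i$ are random, with point probabilities $O_\la(1/N)$. Put $e_j=N\max_{v\in V_j}e(v)$. Then $e_i=O_\la(1)$, and~\eqref{eINF} gives $e_j\le O_\la(1/k)\sum_{l<j}e_l$. Hence $e_j=O_\la(1/k)$ for $j>i$, and
\begin{equation}\label{eLOCAL}
\mbox{the two runs differ on a given neighborhood with probability }O_\la(1/k).
\end{equation}

\noindent{\bf Loose vertices.} We claim that, for constant $\zeta>0$,
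\begin{equation}\label{eCLEAR}
\mbox{a $\zeta$-loose vertex $v$ is clear of $I$ with probability }\Omega(\zeta^2).
\end{equation}
Let $X=|I\cap F(v)|$. Then $\E X\le1$ and $\Pr(X=0)\ge1-\E X+\Pr(X\ge2)$. This proves the claim if $v$ has degree at most $(1-\zeta/4)N$.

Otherwise, by (iii), $F(v)$ has $\Omega(\zeta N^2)$ non-edges between distinct rows among the first $k/10$. In those rows $\bar q\le1.2/N$, so both ends of such a non-edge are picked with probability $\Omega(1/N^2)$. Thus the number of such non-edges inside $I$ has mean $\Omega(\zeta)$ and second moment $O(1)$. Hence $\Pr(X\ge2)=\Omega(\zeta^2)$.

\medskip\noindent{\bf Trimming.} Obtain $I^-$ from $I$ by deleting each $v$ for which one of the following holds.
\begin{enumerate}
\item $v$ is coupled.
\item $I$ contains an earlier rival of $v$.
\item $I$ contains a later vertex of the column of $v$.
\item $I$ contains at least $t_B$ later vertices of a bucket $B\ni v$.
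\end{enumerate}
The set $I^-$ is thin. For each column, it has at most one vertex in the column and at most one vertex heavy for it.

Condition on $v\in I$. A heavy vertex has $\rho_v=\Omega(\la^{28})$, by Proposition~\ref{pCOL}(e) and~\eqref{eCLEAR}. So rule 2 applies with probability $O(\la^{160})$, and it never applies to a weak vertex. By (ii), rule 3 applies with probability at most $\sqrt\la$, and at most $\la^{190}$ for a core vertex. By (i) and~\eqref{eSUM}, rule 4 applies with probability at most $2^{-L}$.

Regard each column, and the set of vertices heavy for each column, as a bucket with cap 1. Then rules 2--4 delete at most $\sum_B\max\{|I\cap B|-t_B,0\}$ vertices. By the same estimates this sum has mean $O(\la^{160})k$. Very likely no bucket with $t_B>\log^2N$ contributes, and each vertex lies in $O_\la(\log^4N)$ of the others. Apply~\eqref{eCONC} to this sum and to the numbers of all, of dense, and of coupled vertices in $I$. It follows that, very likely, $I^-$ misses $O(\la^{100})k$ rows and columns.

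Let $\mathcal A_i$ be the event that the pick in row $i$ is an absorber with no earlier rival in $I$. By~\eqref{eCONC}, very likely the conditional probability of $\mathcal A_i$, given the earlier rows, is at least $\delta/2$. So $\Pr(\mathcal A_i\cap\mathcal A_j)=\Omega(1)$ for all $i,j$. Compare an ordinary run with one whose pick in row $i$ is conditioned on $\mathcal A_i$. By~\eqref{eLOCAL} and~\eqref{eCLEAR}, each sparse $v\in V_i$ satisfies
\begin{equation}\label{eJOINT}
\Pr\left(v\mbox{ is clear of $I$, and $I^-$ contains an absorber of }V_i\right)=\Omega(\phi(v)).
\end{equation}

\noindent{\bf All color classes.} Order the vertices row by row and apply Proposition~\ref{pCOUPLING}. Each row is skipped with conditional probability at least $\eta/2$, so $p_v\le4/(\eta^2N)$. Also $\E p_v\le(1-\eta)/N$. Hence the sets $I_c$ are very likely disjoint. Give color $c$ to $I_c^-$. Then (A1) and (A3) are very likely.

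A given set $Y$ of at most $2N$ vertices very likely meets each $I_c$ in at most $\log^2N$ vertices. So the number of colored vertices of $Y$ is very likely $N\E|I^-\cap Y|\pm o(N)$. With the deletion probabilities and Proposition~\ref{pCOUPLE}, this gives (A2).

By (A1)--(A3), each vertex is congested for $O(\la^{98})N$ colors, and for each color $O(\la^{98})N$ vertices of each row are congested. Weak vertices and core vertices are never congested. So (A4) for sparse vertices follows from~\eqref{eJOINT}. For a dense item, very likely $\Omega(N)$ colors lie on absorbers in each of its rows. Only $O(\la)N$ of them are congested for it, or appear on its outside neighbors, or are missing from its block. This gives the rest of (A4).

If $Y$ is a set of at least $\eta N$ absorbers of a row, count its vertices that are clear of $I$. If $Y$ is a set of at least $\la N/2$ vertices of a core, count those whose row has an absorber in $I$. Each count has mean $\Omega(|Y|)$, and one pick changes it by $O(D)$. Call $I$ poor for $Y$ if the count is less than half its mean. By~\eqref{eCONC} this has probability at most $p=\exp(-k^{1/4})$.

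Very likely no $I_c$ is poor for the set of all absorbers of a row, for a core $Q$, or for a set $Q\setminus F(y)$ with $y$ outside the column of $Q$. This gives (A5). For a column we take $y$ to be the vertex of color $c$ that is heavy for it, if there is one. By~\eqref{eLIGHT}, (A2) and (A3), only $O(\la^2)N$ of the $\Omega(\la N)$ vertices counted are then lost.

Finally, apply~\eqref{eBL} with $g=p^{-1/2}$ on the sets poor for $Y$ and $g=1$ elsewhere. The probability that at least $\eta N$ of the $I_c$ are poor for $Y$ is at most $2^{N/2}p^{\eta N/2}$. This permits a union bound over all $Y$. So in (A6), all but $\eta N$ of the vertices $x\in X$ have $\Omega(|Y|)$ candidates $x'$. Congestion and outside neighbors remove $O(\la^{98})N|Y|$ of these pairs, and (A6) follows. \qed

\section{The Extreme Multipartite Theorem}\label{sEXT}

\subsection{Statement of the Theorem}

\begin{theorem}\label{tEXT}
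There is a $\delta>0$ such that the following holds when $k$ is large enough. If some disjoint $\delta$-cores contain all but $\delta kN$ vertices, then either there is a cover, or $N$ is odd and $G=\Gamma_k(D)$.
\end{theorem}

Theorems~\ref{tFUZZY} and~\ref{tEXT} imply Theorem~\ref{tMAIN} when $k$ divides $N$. Take $\delta$ from Theorem~\ref{tEXT} and form columns with a small $\la\le\delta/4$. If every row has at least $\eps^3N$ sparse vertices, then Theorem~\ref{tFUZZY} applies, by Proposition~\ref{pCOL}(d). Otherwise $m(1+2\la)D\ge(1-\eps^3)N$. The cores then contain at least $(1-4\la)kN$ vertices, and Theorem~\ref{tEXT} applies.

\subsection{Proof of the Theorem}

Let $\la$ be a small absolute constant. Choose $\beta$ small in terms of $\la$, and put $\delta=\beta^4$. In this section implied constants are absolute unless they carry the subscript $\la$.

Extend the given cores to a maximal family of $\eps$-cores. Then $(1-\delta)k\le m\le(1+3\delta)k$, and at most $\delta kN$ vertices are sparse. A $\delta$-core has at most $D/(1-\delta)$ vertices in a row, so the excesses sum to at most $3\delta kN$.

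\medskip\noindent{\bf Special items and vacancies.} Let $s_i$ be the number of sparse vertices in row $i$ plus the sum of the excesses in that row. Call the row {\bf exceptional} if $s_i>\beta N$. At most $4\beta^3k$ rows are exceptional. Form couples by Proposition~\ref{pCOUPLE}, with no partner in an exceptional row and at most $\beta N$ partners in each row. Sparse vertices and couples are {\bf special}. Exactly $s_i$ special items have their home in row $i$, where a sparse vertex is its own home.

Give each cell $\max\{D-|K\cap V_i|,0\}$ tokens, called {\bf vacancies}. Each column has at most $5\eps N$ vacancies, and its items and vacancies number exactly $N$. Row $i$ has $s_i-(k-m)D$ vacancies.

Special items contain at most $7\delta kN$ vertices. So at most $7\beta^2N$ vertices of a row have more than $\beta^2N$ neighbors among them. In each exceptional row, choose $\lfloor\beta N\rfloor$ of its special items, including every sparse vertex with that many special neighbors. Call its other special items {\bf late}, and attach to each a different vacancy of the row. A late couple and its vacancy lie in different columns. Let $U$ be the set of special items that are not late, and call the unattached vacancies {\bf spare}.

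While a column has both a couple in $U$ and a spare vacancy, split the couple into two ordinary vertices, remove it from $U$, and discard the vacancy. Throughout,
\begin{equation}\label{eCOUNT}
|U|-(\mbox{number of spare vacancies})=(k-m)N.
\end{equation}
Weights and buckets refer to the resulting items.

A dense item or a vacancy {\bf occupies} its column. A late item also occupies the column of its vacancy. Two items or spare vacancies {\bf clash} if they occupy a common column, or if they are items that are joined by an edge, meet a common row, or are heavy for a common column.

\medskip\noindent{\bf Coloring $U$.} Let $H$ be the graph of clashes on $U$. A couple has degree at most $3\la N$ in $H$. A sparse vertex that is heavy for $K$ has at least $(\la^6-8\eps)N$ uncoupled neighbors in $K$, while it gains only $2\la^{194}N$ clashes from being heavy for $K$. So $H$ has maximum degree at most $(1+3\beta)N$, and couples and heavy vertices have degree at most $(1-\la^6/2)N$.

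No neighborhood in $H$ spans more than $(1-\eps^4)N^2/2$ edges of $H$. Otherwise it would contain only $O(\eps^4\la^{-6})N$ couples and heavy vertices, and $O(\beta)N^2$ clashes within rows. By Proposition~\ref{pCOL}(d) its sparse vertices would contain a core, contrary to maximality.

\begin{lemma}[Equitable Lemma]\label{lEQ}
Let $H$ be a graph on a set $U$ of at most $kN$ items, with maximum degree at most $(1+3\beta)N$, in which each neighborhood spans at most $(1-\eps^4)N^2/2$ edges. Then one of the following holds.
\begin{enumerate}
\item $U$ has a partition into $N$ independent sets whose sizes differ by at most one, each of which is a union of five thin sets.
\item $|U|=2N$, and $U$ has a partition into two sets of odd size that are completely joined in $H$.
\end{enumerate}
\end{lemma}

We treat the second case in Section~\ref{sGAMMA}. In the first case, color $U$ by the partition, and let $t_c$ be the number of items of color $c$. List the spare vacancies column by column and color them cyclically, beginning with the colors of the larger classes. By~\eqref{eCOUNT},
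\begin{equation}\label{eVAC}
\mbox{exactly $t_c-(k-m)$ spare vacancies receive color $c$.}
\end{equation}
No clash arises, because a column with a spare vacancy has no couple in $U$.

\medskip\noindent{\bf Coloring the exceptional rows.} In each exceptional row, take a random bijection from the uncolored items that meet it to the colors missing from it. There are at least $(1-\beta)N-1$ of each. Forbid every clash within a color. For each color and each bucket $B$, let the atoms giving that color to an item of $B$ form a counter with cap $t_B$.

An item being colored clashes with $O(\la)N$ of the objects that are colored already or are being colored. For a dense item this follows from Proposition~\ref{pCOL}(b), and for a sparse one from the definition of late. Conversely, each color is on $O(\delta)k$ objects so far. Each of these clashes with $O_\la(D)$ uncoupled vertices of an exceptional row that misses the color, and the row meets at most $3\la N$ couples. So the sum at each site is $O(\la)$. By~\eqref{eSUM}, the Selection Lemma applies.

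Each color class is now a union of six thin sets. It has at most $\beta^2k$ vertices, and at most one item heavy for any given column.

\medskip\noindent{\bf What remains.} Discard the exceptional rows and all colored vertices. The remaining vertices are dense and uncoupled. A color is {\bf open} in a row if it has not been used there. It is open in a column if no object of that color occupies the column. It is {\bf barred} at a vertex if it has been used on an outside neighbor. An open pair $(K,c)$ is {\bf marked} if an item of color $c$ is heavy for $K$. The following hold.
\begin{itemize}
\item[(C1)] There are at most $(1+\beta)k$ rows and at most $(1+\beta)k$ columns. Each has as many vertices as open colors, and at least $(1-\la)N$ of them. Each color is open in as many rows as columns, and in at least $(1-\beta)k$ of each.
\item[(C2)] A cell has at most $(1+2\la)D$ vertices. A vertex has at most $D$ neighbors in each row and at most $\la N$ outside neighbors, or $\eps N$ if it is a core vertex. A column has at most $2\eps N$ vertices not in its core, and at most $2\eps N^2$ edges leave it.
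\item[(C3)] At most $\la N$ colors are barred at a vertex, and a color is barred at no more than $\beta N$ vertices of a row.
\item[(C4)] If $(K,c)$ is open and unmarked, then $c$ is barred at no more than $\la N$ vertices of $K$. If it is marked, then $K$ has at least $\la N/2$ core vertices at which $c$ is not barred. A column is in at most $\la^{10}N$ marked pairs, and a color is in at most $\beta k$.
\end{itemize}
For the balance in (C1), observe that an item of $U$ uses one more row than it does columns. A spare vacancy uses one column and no row. Every other colored item uses equally many rows and columns. So the balance is~\eqref{eVAC}. Property (C4) follows from~\eqref{eLIGHT} and Proposition~\ref{pCOL}(b). The next lemma finishes the proof.

\begin{lemma}[Completion Lemma]\label{lCOMP}
If (C1)--(C4) hold, then the vertices can be properly colored, with no barred color, so that each row and each column receives each of its open colors exactly once.
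\end{lemma}

\subsection{The Parity Obstruction (Case 2 of Lemma~\ref{lEQ})}\label{sGAMMA}

Let $U=A\cup B$ be the partition. All degrees in $H$ are at least $(1-3\beta)N$, so $U$ consists of sparse vertices that are not heavy. Hence a vertex of $A$ and a vertex of $B$ in different rows are adjacent in $F$. It follows that $A$ and $B$ have at most $D$ vertices in each row, and so exactly $D$. Thus $N$ is odd, and no other edge of $F$ meets $U$. We can color $U$ without clashes so that color 1 has one vertex of $A$, color 2 has three vertices of $B$, and every other color has two vertices. There are four cases.

Suppose that there are spare vacancies. By~\eqref{eCOUNT} their number is a positive multiple of $N$. Color them cyclically. Name the colors so that some column has a vacancy of color 1 and none of color 2, and recolor that vacancy with 2. Now~\eqref{eVAC} holds, and the proof continues as before.

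Suppose that there is no spare vacancy, but there is a late item. Move it into $U$ and make its vacancy spare. Then $|U|=2N+1$, so we are in the first case of Lemma~\ref{lEQ}.

In the two remaining cases $m=k-2$, every vertex outside $U$ is dense and uncoupled, and every column has exactly $N$ vertices. Suppose that a column has two nonadjacent vertices in different rows. Make them a couple, add it to $U$, and give the column one spare vacancy. Color the couple 1 and the vacancy 2, and choose the vertex of $A$ with color 1 in a third row. Again~\eqref{eVAC} holds and there is no clash.

Otherwise each column is complete multipartite. Its cells then have exactly $D$ vertices, and no edge leaves it. So $G=\Gamma_k(D)$.

\subsection{Proof of the Equitable Lemma (Lemma~\ref{lEQ})}

In this subsection and the next, adjacency refers to $H$. Put $\theta=(\eps^4/2)^{200}/3$. Note that $H$ has no clique of size $(1-5\beta)N$.

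\medskip\noindent{\bf Small $U$.} Suppose that $|U|\le(2+\theta)N$. The classes will have at most three items, so they will be thin. The case $|U|\le N$ is trivial.

If $|U|=N+s$ with $0<s\le N$, we need a matching of size $s$ in the complement $\overline H$. If there is none, the Tutte--Berge formula gives a set $X$ such that $\overline H-X$ has at least $|X|+N-s+2$ odd components. Each component $C$ satisfies $|C|+|X|\ge s-3\beta N$. If some component has at most $\beta N$ items, then there are at least $(1-4\beta)N$ components, which gives too large a clique in $H$. So there are at most $2/\beta$ components, and $|X|$ and $N-s$ are at most $2/\beta$. Each component then has at least $(1-4\beta)N$ items. Hence there are exactly two, $X=\emptyset$ and $s=N$. This is the second case of the lemma.

If $|U|>2N$, remove $|U|-2N$ disjoint triangles of $\overline H$. They exist because each neighborhood in what remains of $\overline H$ has at least $(1-4\beta)N$ items. We are done unless the other $2N$ items form two odd components of $\overline H$, each nearly complete. In that case, return each item of the last triangle to a component in which it has at least $N/3$ neighbors in $\overline H$. Exactly one of the two sets is now odd. Remove a triangle from it, and take perfect matchings of both.

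\medskip\noindent{\bf Reduction to equal sizes.} Now write $|U|=(b+f)N>(2+\theta)N$, with $b$ an integer and $0\le f<1$. We will reduce to the following situation, in which $\zeta\in\{\eps^4/2,\theta\}$ and $\gamma=\zeta^{200}$:
\begin{quote}
$|U|=bn$, where $b\ge3$ and $N/2\le n\le N$; the degrees are at most $(1+\gamma)n$; and each neighborhood spans at most $(1-\zeta)n^2/2$ edges.
\end{quote}
Here we seek $n$ classes of size $b$.

Call $W\subseteq U$ {\bf $q$-fair} if every item of $U$ has at most $(1+2\gamma)q$ neighbors in $W$, these neighbors span at most $(1-\zeta/2)q^2/2$ edges, and $|W\cap B|\le3t_Bq/L$ for every bucket $B$. Let $q_0=\lfloor N^{0.05}\rfloor$. Put $s=1$ if $b\le\zeta^{-20}$, and $s=\lfloor b^{1/10}\rfloor$ otherwise.

\begin{proposition}\label{pCLASS}
Let $b\ge3$ and $q\ge q_0$, and let $W$ be $q$-fair with $|W|\ge(1-\gamma)bq$.
\begin{itemize}
\item[(a)] If $|W|=bq$, there is a random independent $b$-set $I\subseteq W$ that contains each item with probability exactly $1/q$. It is always a union of two thin sets, and $|I\cap Y|\le q^{0.1}(1+|W\cap Y|/q)$ for every neighborhood or bucket $Y$.
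\item[(b)] $W$ contains an independent $(b+1)$-set that is a union of two thin sets.
\item[(c)] Let $J\subseteq U\setminus W$ with $|J|\le s$, and let $1\le s'\le s$. There is a random independent $b$-set $T\cup J'\subseteq W$, where $J'$ is a thin $s'$-set and $T$ is a $(b-s')$-set that is a union of two thin sets, with two further properties. No item of $J$ has a neighbor in $T$, and each item of $U$ has no neighbor in $T$ with probability $\Omega_\la(1)$. If $s>1$, both properties hold with $T\cup J'$ in place of $T$.
\end{itemize}
\end{proposition}

If $f\le\theta$, put $n=(1-f)N$ and $\zeta=\eps^4/2$, and remove $fN$ classes of size $b+1$ by part (b). If $f>\theta$, add $(1-f)N$ dummy items that form a clique component and lie in no bucket. Then increase $b$ by one, and put $n=N$ and $\zeta=\theta$. Either way we reach the situation described.

\medskip\noindent{\bf Absorbing paths.} Let $M=\lceil bq_0/s\rceil=O(N^{0.95})$ and $\ell=\lceil\log^2N\rceil$. Write $bq_0$ as a sum of $M$ integers that are as equal as possible. For each summand $s'$ we build a path
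\[ T_1,J_1,T_2,J_2,\dots,J_{\ell-1},T_\ell . \]
The pair $(T_i,J_i)$ comes from Proposition~\ref{pCLASS}(c), applied to the unused items with $q=n$ and $J=J_{i-1}$. We take $J_0=\emptyset$, and we return $J_\ell$ to the unused items.

Say that an item fits position $i$ if it has no neighbor in $T_i$ and, when $s>1$, none in $J_{i-1}\cup J_i$. Any two consecutive steps give a fixed item a position that it fits, with conditional probability $\Omega_\la(1)$. So we may assume that every item fits some position of every path.

A path can then absorb any thin independent set $\{w_1,\dots,w_{s'}\}$ of unused items. Choose a position $i(j)$ that $w_j$ fits, and add $w_j$ to $T_{i(j)}$. Add the $j$th item of $J_i$ to $T_i$ if $i<i(j)$, and to $T_{i+1}$ otherwise. This gives $\ell$ independent $b$-sets, each a union of five thin sets.

\medskip\noindent{\bf The other classes.} The set $W$ of unused items has size $bq$, where $q=n-M\ell+q_0=(1-o(1))n$. As long as $W$ is $q$-fair and $q>q_0$, remove a random class given by Proposition~\ref{pCLASS}(a) and decrease $q$ by one.

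For a neighborhood or bucket $Y$, the ratio $|W\cap Y|/q$ is a martingale. An edge survives a step with probability exactly $1-2/q$. So the number of edges of $W$ in a neighborhood, divided by $q^2$, is a supermartingale. The differences are $O(q^{-0.9})$ for neighborhoods and $O(t_Bq^{-0.9})$ for buckets, and $\sum_{q\ge q_0}q^{-1.8}=O(q_0^{-0.8})$. By Azuma's inequality, very likely $W$ stays $q$-fair until $q=q_0$.

It remains to divide the last $bq_0$ items into $M$ thin independent sets of nearly equal size, one for each path. This is trivial if $s=1$. Otherwise add an edge between any two items in a common bucket of cap less than $s$. The maximum degree is then $O(s^3q_0)<M$, and Theorem~\ref{tHS} gives the sets. \qed

\subsection{Proof of Proposition~\ref{pCLASS}}

We may assume that $|W|\le bq$. Put $d=\lceil(1+3\gamma)q\rceil$ and $A=L/100$. Degrees and neighborhoods are taken in $W$, so all degrees are less than $d$. By fairness, each item has degree at most $(1-\zeta/8)q$ or has at least $\zeta q^2/10$ non-edges in its neighborhood.

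By separation of convex sets, part (a) follows if for every cost function $g$ on $W$ there is a set $I$ of the required kind with $g(I)\le g(W)/q$. Adding a constant to $g$ does not affect this condition.

\medskip\noindent{\bf Case 1: $b\le\zeta^{-20}$.} We first describe a process on a set $X$ of exactly $rd$ items, where $r\le b$. For each remaining item $v$, choose a $d$-set $M(v)$ of remaining items that contains $v$ and its remaining neighbors. Let $\nu$ be a stationary distribution of the Markov chain that moves from $v$ to a uniform element of $M(v)$. Pick $v$ according to $\nu$, delete $M(v)$, and repeat. After $r$ steps we have an independent $r$-set.

By stationarity, a step deletes $u$ with probability $d\nu(u)$. Every item is deleted exactly once, so it is picked with probability exactly $1/d$. Call $u$ old once its values of $d\nu(u)$ in past steps sum to more than $A$. It survives to become old with probability at most $e^{-A}$, so it is picked when old with probability at most $e^{-A}/d$.

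The values $\nu(u)$ while $u$ is not old sum to at most $(A+1)/d$. So any $j$ given items are all picked before they are old with probability at most $((A+1)/d)^j$. Indeed, the product of the unspent allowances of those not yet picked is a supermartingale, since each step picks only one item. By fairness and~\eqref{eSUM}, the set picked is thin except with probability at most $b(e^{-A}+(A+1)2^{-L})\le\gamma$.

Now let $X\subseteq W$ have at least $rd-5\gamma bq$ items. Bring its size to $rd$ by deleting items or adding isolated dummies. Condition on picking a thin set with no dummy. With $\gamma'=\zeta^{150}$ we obtain:
\begin{quote}
$(*)$ $X$ has a random thin independent $r$-subset that contains each item with probability at most $(1+\gamma')/q$, and that takes each value with probability at most $2\,r!/q^r$.
\end{quote}
This applies with $r=b-j$ whenever $X$ is obtained from $W$ by deleting at most $jd$ items.

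Every set of $\lceil(1-\zeta^2)q\rceil$ items of $W$ has at least $\zeta q^2/100$ non-edges. For either each of its items has $\zeta q/40$ non-neighbors in it, or it shares $(1-\zeta/30)q$ items with a neighborhood, and then fairness applies. So, given any $b-1$ items, there are $\Omega(\zeta q^2)$ non-edges in $W$ that avoid them and their neighbors. With $(*)$ this gives (b).

For (c), let $T$ be uniform among the independent $(b-1)$-sets that are unions of two thin sets and contain no neighbor of $J$. Let $J'$ consist of any other item with no neighbor in $T$. Given an item $w$, we can form $\Omega_\la(q^{b-1})$ such sets $T$ with no neighbor of $w$, by taking $b-3$ items from $(*)$ and then a non-edge. This proves (c).

For (a), we may assume that $\min g=0$ and $g(W)=q$. Suppose that every independent $b$-set that is a union of two thin sets costs more than 1. Let $M$ be a $d$-set containing $v$ and its neighbors. Applying $(*)$ to $W\setminus M$ gives $1<g(v)+(1+\gamma')(1-g(M)/q)$, so
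\begin{equation}\label{eCOST}
g(M)\le(g(v)+\gamma')q.
\end{equation}
Call $v$ cheap if $g(v)\le\zeta^{70}$. A cheap item has degree greater than $(1-\zeta/8)q$. Otherwise $M$ could include the $\lfloor\zeta q/8\rfloor$ costliest items, which cost at least $\zeta q/(9b)$.

By~\eqref{eCOST}, an item of cost zero has at least $q/2$ neighbors $u$ with $g(u)\le\zeta^{100}$. By~\eqref{eCOST} again, each such $u$ has at most $2\zeta^{30}q$ neighbors that are not cheap. So its neighborhood has at least $\zeta q^2/20$ non-edges with cheap ends. By averaging, two nonadjacent cheap items $v,v'$ have at least $\zeta q/(20b^2)$ common neighbors.

Filling the room thus saved with the costliest items, we find a $2d$-set $M$ that contains $v$, $v'$ and their neighbors and has $g(M)\ge\zeta q/(21b^3)$. By $(*)$, the items $v$ and $v'$ extend to a $b$-set of cost at most $2\zeta^{70}+(1+\gamma')(1-\zeta^{61}/21)<1$. This contradiction proves (a).

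\medskip\noindent{\bf Case 2: $b>\zeta^{-20}$.} Put $\sigma=1/100$ and $\xi=10^{-8}\zeta$. The construction in this case needs only $|W|\ge(1-\xi)bq$.

Select each item independently with probability $2\sigma/q$. A selected item with no selected neighbor becomes a seed if it passes an independent coin toss. The coin is chosen so that each item is a seed with probability exactly $\sigma/q$. If $u$ has $\zeta q^2/10$ non-edges in its neighborhood, then exactly two of its neighbors are seeds with probability at least $\zeta\sigma^2/20$. Otherwise $u$ has small degree. In both cases, the probability that neither $u$ nor any neighbor is a seed is at least $1-\sigma+100\xi$.

Independently, give each item a uniform time in $[0,1]$. Add to the seeds each item that has no seed as a neighbor, has time at most $A/q$, and is earlier than all its neighbors. The resulting set is independent, and it contains $u$ with probability at least
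\[ \frac\sigma q+(1-\sigma+100\xi)\frac{1-e^{-A}}d\ge\frac{1+20\xi}q . \]
Given numbers $h_u\in[-\xi,\xi]$, use further coins to obtain a subset $I'$ with $\Pr(u\in I')=(1+10\xi+h_u)/q$.

Call an item active if it is selected or has time at most $A/q$. Items are active independently, with probability at most $2A/q$. Resampling one item matters only if it is active before or after. It then changes $I'$ only at that item and at active items joined to it by a path of at most two edges through active items. By the Efron--Stein inequality, $|I'|$ has variance $O(A^5b)$.

Delete from $I'$ each item that lies in a bucket $B$ with more than $t_B$ active items. By~\eqref{eSUM}, a given active item lies in such a bucket with probability at most $2^{-L}$. Call the outcome good if $|I'|$ is within $\xi^2b$ of its mean, at most $\xi^2b$ items are deleted, and the active items satisfy the intersection bounds of (a). The outcome is good with probability at least $1-\zeta^{10}$, even if we condition on all the random choices made at any one item. A good outcome leaves more than $b$ items, which gives (b).

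Condition on a good outcome, and let $I$ be a uniform $b$-subset of the items left. Then $\Pr(u\in I)=t(1+10\xi+h_u\pm\xi/2)$ for some $t>0$ independent of $u$. Given $g$ with $g(W)=0$, take $h_u=-\xi\operatorname{sign}g(u)$. Then $\E g(I)\le0$, which gives (a).

For (c), first delete from $W$ the neighbors of $J$, of which there are at most $sd\le\xi bq/2$. Take $h=0$, condition on at least $b$ items being left, and choose $T$ and $J'$ among them. A given $w$ has no active neighbor with probability at least $e^{-3A}$. Making its neighbors inactive changes $I'$ in $O(A^3)$ items in expectation. So, given that event, at least $b$ items are left with probability at least $1/2$. \qed

\subsection{Proof of the Completion Lemma (Lemma~\ref{lCOMP})}\label{sCOMP}

We may assume that $N\le k^{10}$. In each halving we also divide the colors at random. Each row and each column must then have as many vertices in the first half as it has open colors there. By (C1), the total correction needed in the rows equals the total needed in the columns. Each row and each column has at least $0.9k$ cells with $D/2$ or more vertices. So we can make the corrections one at a time, by moving vertices between the halves along paths of at most four such cells.

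After this reduction, we form new buckets from the remaining vertices.

\medskip\noindent{\bf The template.} Rows, columns and colors are called {\bf lines}. Add dummy lines so that there are $g$ rows, $g$ columns and $gD$ colors, where $g$ is even and $k\le g\le(1+2\beta)k$. The original lines are {\bf real}. Give each cell $D$ {\bf slots}, and fill as many as possible with its vertices. We identify a vertex with its slot, if it has one.

A {\bf link} is a slot, a vertex with no slot, a row--color pair or a column--color pair. A {\bf triangle} is a slot or vertex together with a color. It consists of three links, and it represents giving that color to that vertex.

Let $\mathcal D$ be the dihedral group of order $g$. Label the rows by $\mathcal D$, the columns by $\mathcal D$, the colors by $\mathcal D\times[D]$, and the slots of each cell by $[D]$, using independent random bijections. We call an index in $[D]$ a layer. Write $(x,y,l;z,l')$ for the triangle with slot $(x,y,l)$ and color $(z,l')$. The {\bf template} $\T$ consists of the triangles with $xyz=1$ and $l=l'$. It covers every slot and every pair exactly once.

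A triangle $(x,y,l;z,l')$ is {\bf odd} if $xyz$ is a reflection. In that case put $x'=(yz)^{-1}$, $y'=(zx)^{-1}$ and $z'=(xy)^{-1}$. Then $x'y'z'=(xyz)^{-2}=1$. So the four distinct template triangles
\begin{equation}\label{eOLD}
(x,y,l;z',l),\quad(x',y',l;z',l),\quad(x',y,l';z,l'),\quad(x,y',l';z,l')
\end{equation}
cover the same links as the odd triangle together with
\begin{equation}\label{eNEW}
(x',y',l;z,l'),\quad(x',y,l';z',l),\quad(x,y',l';z',l).
\end{equation}
We call the last two its {\bf twins}.

\medskip\noindent{\bf Cleaning the template.} We give each slot some {\bf targets}. The targets of an empty slot are all the colors. The targets of the slot of a vertex $u$ in column $K$ are the slots of its outside neighbors, and each color $c$ such that
\begin{itemize}
\item $c$ is a dummy, or is not open in the row or the column of $u$, or is barred at $u$; or
\item $(K,c)$ is marked, or $u$ has more than $\la^2N$ outside neighbors in columns marked for $c$.
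\end{itemize}
By (C1)--(C4), the slots of a real row or column have $O(\la)N^2$ targets in all, and a real color is a target of $O(\la)kN$ slots. A slot is {\bf hit} if its template color is one of its targets, or is the template color of one of them.

Very likely each real row has $O(\la)N$ hit slots. To prove this, put $t=\lceil\log^2N\rceil$. Consider the sequences of $t$ pairs (slot of the row, target) in which the $t$ slots lie in distinct columns, none of which contains one of the $t$ targets. There are $(O(\la)N^2)^t$ such sequences. All $t$ hits occur with probability at most $(2/N)^t$, as we see by exposing the labels of these columns and slots last.

If $C\la N$ slots of the row are hit, then a random division of the columns separates a quarter of them from their targets. So at least $(C\la N/5)^t$ of the sequences occur. For a large constant $C$, Markov's inequality makes this probability at most $2^{-t}$. The same proof applies to columns.

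For a real color $c$, any $j\le2t$ given slots all have template color $c$ with probability at most $(2/N)^j$. Counting $t$-tuples again shows that, very likely, $O(\la)k$ slots of color $c$ have $c$ as a target, and every matching of $F$ among the slots of color $c$ has size $O(\la)k$.

Delete from $\T$ each triangle whose color is a target of its slot. Then, in each color, delete the ends of a maximal matching of $F$. Call the result $\T_0$. Call an open unmarked pair $(K,c)$ {\bf crowded} if more than $\sqrt\la N$ vertices of $K$ have an outside neighbor with color $c$ in $\T_0$. We can fix the labels so that the following hold.
\begin{itemize}
\item[(T1)] $\T_0$ contains all but an $O(\la)$ fraction of the template triangles on each real line.
\item[(T2)] On each real row, $O(\sqrt\la)N$ template triangles contain a crowded pair.
\item[(T3)] For each color $c$, each row has $O(\la)N$ vertices with an outside neighbor of template color $c$.
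\item[(T4)] On each line, an $o(1)$ fraction of the odd triangles have twins whose vertices are adjacent.
\end{itemize}
We have proved (T1). For (T2), choose for each slot of the row an independent random vertex of its column. Let the slot's targets be the slots of that vertex's outside neighbors in other rows. As before, very likely $O(\la)N$ slots are hit. Given the labels, each slot counted in (T2) is hit independently with probability at least $\sqrt\la$. So (T2) is very likely.

For (T3), the number of edges between the row and its outside neighbors of template color $c$ has mean $O(\la)N$, and each slot contributes $O(D)$. For (T4), condition on the label of the line. The fraction has mean $O(1/k)$. It changes by $O(1/k)$ when two other row or column labels are exchanged, or when the slots of another row or column are relabeled. So both follow by bounded differences.

\medskip\noindent{\bf Witnesses.} By (C2), a column is in $O(\eps/\sqrt\la)N$ crowded pairs, and a color is in $O(\sqrt\la)k$. For each marked or crowded pair $(K,c)$ we will give color $c$ to one vertex of $K$, its {\bf witness}.

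The candidates are the core vertices of $K$ at which $c$ is not barred and in whose rows $c$ is open. Keep the half of them that have the fewest outside neighbors with color $c$ in $\T_0$, and choose the witness uniformly from that half. There are at least $\la N/8$ choices for a marked pair, and at least $N/4$ for a crowded pair.

Forbid two witnesses to be the same vertex. Forbid two witnesses of the same color to be adjacent or to share a row. By (C2) and (C4), the sum at each site is $O(\sqrt\la)$. For each color, use the buckets as counters, so that its witnesses will form a thin set.

A witness destroys a triangle of $\T_0$ if they share a link, or if they have the same color and adjacent vertices. Consider a triangle of $\T_0$ that contains no crowded pair. The expected number of witnesses that destroy it is $O(\sqrt\la)$; for marked pairs this uses the second kind of color target. For each row and each column, let the choices that destroy one of its triangles form a counter, with cap a large multiple of $\sqrt\la N$. This is allowed by (T2). For each color $c$, let the choices of a vertex with template color $c$ form a counter, with cap a large multiple of $\sqrt\la k$. Now apply the Selection Lemma.

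A witness destroys at most two triangles in any row or column. The vertices with color $c$ in $\T_0$ send $O(\la)kN$ edges to other columns, and $O(\la^2)kN$ to columns marked for $c$. Because we kept the better half of the candidates, only $O(\la)k$ of these vertices are adjacent to witnesses of color $c$. So the set $\T_1$ of surviving triangles contains all but an $O(\sqrt\la)$ fraction of the template triangles on each real line.

The witnesses and $\T_1$ form a proper partial coloring. Let the {\bf leave} consist of the vertices and open pairs that it does not cover. A row or column is in $O(\sqrt\la)N$ links of the leave, and a color is in $O(\sqrt\la)k$.

Call a link {\bf available} if it is in the leave or is covered by $\T_1$. Call a triangle with available links {\bf invalid} if its color is barred at its vertex, or appears on an outside neighbor in this partial coloring. Then
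\begin{equation}\label{eINV}
\mbox{each link lies in $O(\sqrt\la)N$ invalid triangles.}
\end{equation}
For a vertex this follows from (C2) and (C3). For a row--color pair it follows from (C3), (T3) and the bound on the number of witnesses of one color. An available column--color pair is neither marked nor crowded, and core vertices are never heavy. So in that case it follows from (C4) and~\eqref{eLIGHT}.

\medskip\noindent{\bf A signed decomposition of the leave.} Direct the links from rows to columns, from columns to colors, and from colors to rows. By (C1), the leave splits into directed closed trails. Regard each trail as an abstract polygon, whose nodes we call {\bf old}. We fill it with black and white triangular {\bf faces}, using {\bf new} nodes.

Each node has a type: row, column or color. Each face has one node of each type. Each node also has a parity. An old node is odd if its label in $\mathcal D$ is a reflection, and a new node is odd unless we say otherwise.
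\begin{enumerate}
\item Replace each side $uv$ by a path $ubzav$ with three new nodes. Add the black face $uvz$ and the white faces $ubz$ and $zav$. Give $b$ the parity of $u$, and give $a$ the parity of $v$.
\item To renew a node $v$ whose neighbors on the polygon are $u$ and $w$, replace it by a new node $v'$, and add the black face $uvw$ and the white face $uv'w$. Renew every old node, and then renew every node $a$ and $b$.
\item To cut a path $uvwxy$ of the polygon, replace it by the side $uy$, and add the black faces $uvw$ and $wxy$ and the white face $uwy$. First cut a path whose middle node is a renewed $a$. Then repeatedly cut the path formed by the side just created, the two sides before it and the one after it. When a triangle remains, make it a black face.
\end{enumerate}

Each side of the original polygon lies in one black face. Every other side lies in one black face and one white face. Each node lies in $O(1)$ faces, because the ends of one cut are removed by the next.

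No two sides have the same ends. Indeed, each chord made in step 3 has a renewed $a$ or $b$ as an end, while an earlier chord between two nodes of that polygon joins a node $z$ to a renewed old node. It follows that two white faces share at most one node. By inspection, distinct faces have distinct nonempty sets of new nodes. Each white face has an odd number of odd nodes and at most one old node.

Map each new node independently to a uniformly random line of its type and parity. Give each side between a row and a column, other than a link of the leave, an independent uniform layer. Each face becomes a triangle, and each white face becomes an odd triangle.

We {\bf insert} the triangle of each black face. For each white face we {\bf remove} the four triangles~\eqref{eOLD} and insert the three triangles~\eqref{eNEW}. With multiplicity, the inserted triangles cover exactly the leave and the links of the removed triangles. So the lemma follows if we avoid these events:
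\begin{itemize}
\item[(E1)] a removed triangle is not in $\T_1$;
\item[(E2)] a triangle is removed twice;
\item[(E3)] an inserted triangle is invalid;
\item[(E4)] two inserted triangles give the same color to outside neighbors.
\end{itemize}
Each event involves at most eight variables, and each variable belongs to $O(1)$ faces. By the Selection Lemma, it suffices to show that the events involving any one face have total probability $O(\sqrt\la)$.

\medskip\noindent{\bf Events (E1) and (E3).} A removed triangle is uniform on a constant fraction of $\T$, or on half of the template triangles on the line of an old node. So (E1) has probability $O(\sqrt\la)$.

For each inserted triangle, we can expose all the variables except one new node and at most one layer so that one link is fixed and the triangle is uniform among $gD/2$ triangles on that link. For a black face any new node will do. A triangle of~\eqref{eNEW} contains one node of its white face, and we leave unexposed a new node among the other two. So (E3) has probability $O(\sqrt\la)$, by~\eqref{eINV}.

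\medskip\noindent{\bf Events (E2) and (E4) for faces with no common variable.} There are $O(\sqrt\la)kN$ faces. Of these, $O(\sqrt\la)N$ have an old node on a given row or column, and $O(\sqrt\la)k$ have one on a given color. So a given template triangle is removed $O(\sqrt\la)$ times in expectation. This bounds (E2).

A given triangle is inserted $O(1/N)$ times in expectation. To see this, note that each of its three links is at most once in the leave, and the black face on that link contributes $O(1/N)$. For any other face, the inserted triangle determines the image of the face in $O(1)$ ways. A given image has probability $O(1/N^2)$ if the face has an old row or column, $O(1/(kN))$ if it has an old color, and $O(1/(kN^2))$ if it has no old node. These faces contribute $O(\sqrt\la/N)$ in all. A vertex has $O(\la)N$ outside neighbors, so the total for (E4) is $O(\la)$.

\medskip\noindent{\bf Events (E2) and (E4) for faces with a common variable.} Each face is in $O(1)$ such events. Consider (E2) for two white faces. If one of the two removed triangles depends on a new node not in the other face, they coincide with probability $O(1/k)$. Otherwise they are the template triangles on the sides $uz$ and $zv$ from step 1. These coincide only if the labels of the black face $uvz$, taken in the order row, column, color, have product 1. This too has probability $O(1/k)$.

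In (E4), twins are handled by (T4). The color of an inserted triangle is either that of a color node, or is determined by the row--column side of a white face. So two inserted triangles that are not twins have the same color with probability $O(1/k)$, unless both take it from the same new node or both take it from old nodes. In those cases they come from distinct faces, and one face has a new row or column node that the other lacks. Expose that node and the layer of its face last. The slot then ranges uniformly over half of a row or half of a column. It holds an outside neighbor of the other vertex with probability $O(\la)$.

This proves the lemma, and with it Theorem~\ref{tEXT}. \qed

\section{$N$ is Not a Multiple of $k$}\label{sDIV}

Let $D=\lfloor N/k\rfloor$. Each vertex has at most $D$ neighbors in $F$ in each row, and we may assume that $D\ge1$. As long as the rows have more than $(k-1)D$ vertices, a copy of $K_k$ in $G$ can be chosen greedily. Remove $N-kD\ge1$ disjoint copies. By the divisible case, what remains has a cover unless it is $\Gamma_k(D)$.

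In $\Gamma_k(D)$, every vertex already has $D$ neighbors in $F$ in each other row. So no edge of $F$ joins it to the removed cliques. Exchange a vertex of a removed clique with a remaining vertex in the same row. The removed sets are still cliques of $G$. The remainder now has a vertex that is isolated in $F$, so it is not $\Gamma_k(D)$, and it has a cover. This completes the proof of Theorem~\ref{tMAIN}. \qed

\section{An Open Problem}

We have not computed $k_0$, and our argument says nothing about the finitely many pairs with $k<k_0$ and $N<N_0(k)$. A proof of Conjecture~\ref{cF} for every pair will probably need an exact recoloring argument, like those known for Theorem~\ref{tHS}. The case $N=k$, in which the non-edges between any two classes form a matching, is the natural place to look for one.

\end{document}
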